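\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\title[Nematic liquid crystals in Lipschitz domains: a short proof]{A short proof of well-posedness for nematic liquid crystals in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ericksen--Leslie model, Lipschitz domains, mild solutions, critical spaces}

\begin{document}

\begin{abstract}
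We give a short proof of the theorem of Choudhury, Hussein, and Tolksdorf that the simplified Ericksen--Leslie model is well-posed in critical spaces on bounded Lipschitz domains in $\R^3$. One estimate for the Duhamel integral yields existence, uniqueness, and the unit length of the director. Neither maximal regularity nor an energy estimate is needed. One clause of the original statement, the uniform convergence of the director to its initial value, is false for discontinuous data in $W^{1,3}$; we prove it for all other data.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the simplified Ericksen--Leslie model on a bounded Lipschitz domain $\Omega\subset\R^3$. With all physical constants set to one, the velocity $u$, the pressure $\pi$, and the director $d$ of a nematic liquid crystal satisfy
\begin{equation}\label{eq:LC}
\left\{
\begin{aligned}
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla\pi&=-\Div([\nabla d]^\top\nabla d),\\
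\partial_t d+(u\cdot\nabla)d&=\Delta d+\abs{\nabla d}^2d,\\
\Div u&=0
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Omega$, with $u(0)=a$ and $d(0)=b$. Both $u$ and $d$ take values in $\R^3$. On $\partial\Omega$ we require $u=0$, and either $\partial_nd=0$ or $d=d_*$ for a constant unit vector $d_*$. Since $d$ models an orientation, one also has to show that $\abs b=1$ implies $\abs d=1$.

On smooth domains, strong solutions were constructed, among others, by Hieber, Nesensohn, Pr\"uss, and Schade~\cite{HNPS}. On the whole space, critical data were treated by Wang~\cite{Wang}, Lin and Ding~\cite{LinDing}, and Hineman and Wang~\cite{HW}. Choudhury, Hussein, and Tolksdorf~\cite{CHT} reached Lipschitz domains. They proved well-posedness for $a\in L^p_\sigma$ and $b\in W^{1,p}\cap L^\infty$, $3\le p<3+\eps$, locally in time and, for small data, globally. We know of no other proof of their theorem. For recent work on the Boussinesq system in the same geometry, see Gaudin~\cite{Gaudin}.

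The proof in~\cite{CHT} has two parts. In the first, $d$ is split into its mean and its mean free part, and a Picard iteration for the resulting three equations is controlled by coupled recursions for four norms of the iterates and four norms of their differences. In the second, maximal regularity and an embedding into a trace space turn $d$ into a strong solution. This permits an energy estimate for $\varphi=\abs d^2-1$, in which the critical potential $\abs{\nabla d}^2$ is handled by splitting the time interval and approximating $b$.

We replace these parts by two observations.
\begin{enumerate}
\item All nonlinear terms lie in one time-weighted $L^{q/2}$-space, and we take them as the unknown. The contraction then involves a single norm. The mean of $d$ needs no equation of its own, because only $(u,\nabla d)$ has to decay, while $d$ merely has to stay bounded.
\item The space $W^{1,q}$ is an algebra for $q>3$. The elementary product rule therefore shows that $\varphi$ is the Duhamel integral of $2\abs{\nabla d}^2\varphi-u\cdot\nabla\varphi$. This function lies in the same weighted space, so the estimate used for existence also forces $\varphi=0$.
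\end{enumerate}
The linear results that we quote are a proper subset of those quoted in~\cite{CHT}: Gaussian bounds, maximal regularity, and real interpolation are not used, and neither is any statement proved in~\cite{CHT}. We also obtain uniqueness for $p=3$ without the extra condition imposed there. One clause of the original theorem has to be corrected when $p=3$, see Remark~\ref{rem:false}.

The individual tools are known. Time-weighted norms go back to Fujita and Kato, and we use them in the form of Kato~\cite{Kato} and Giga~\cite{Giga}. The mild formulation and the solution class are taken from~\cite{CHT}. H.~Koch and Lamm~\cite{KL} and Wang~\cite{Wang} combined a bound for $d$ in $L^\infty$ with a small scale invariant norm of $\nabla d$. The linear equation for $\varphi$ is used in~\cite{HNPS,CHT}, and K.~Koch and Melcher~\cite{KM} obtain the constraint for the half-harmonic map flow on $\R^n$ from uniqueness for a mild equation. Lemma~\ref{lem:weak} is a variant of Ball's equivalence of weak and mild solutions~\cite{Ball}. That a vanishing condition at $t=0$ can be redundant for uniqueness was observed by Brezis~\cite{Brezis} for the Navier--Stokes equations.

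Section~\ref{sec:prelim} contains the linear estimates and Section~\ref{sec:main} the statements. The Neumann problem is solved in Section~\ref{sec:proof} and the Dirichlet problem in Section~\ref{sec:dirichlet}. Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, $\norm\cdot_r$ is the norm of $L^r=L^r(\Omega)$, and $r'$ is the conjugate exponent of $r$. We omit the finite dimensional target spaces from the notation. The closures of the smooth, compactly supported, solenoidal fields in $L^r$ and $W^{1,r}$ are denoted by $L^r_\sigma$ and $W^{1,r}_{0,\sigma}$, and $\PP$ is the Helmholtz projection.

The Stokes operator $A$ on $L^2_\sigma$ and the negative Neumann Laplacian $B$ on $L^2$ are the self-adjoint operators given by the form $\int_\Omega\nabla v\cdot\nabla\psi$ on $W^{1,2}_{0,\sigma}$ and on $W^{1,2}$, respectively. Both have compact resolvent. Let $\lambda_*$ be the least positive number that is an eigenvalue of $A$ or $B$, and fix any $\omega\in(0,\lambda_*)$.

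Apart from textbook facts on Sobolev spaces and analytic semigroups, we use only the following published results.

\begin{proposition}\label{prop:linear}
There is $\eps\in(0,3]$ such that the following hold for all $r$ in the interval $I:=\{r\in(1,\infty): r<3+\eps,\ r'<3+\eps\}$.
\begin{itemize}
\item[(a)] $\PP$ is a bounded projection of $L^r$ onto $L^r_\sigma$ \textup{\cite[Thm.~11.1]{FMM}}.
\item[(b)] $e^{-tA}$ and $e^{-tB}$ induce consistent, bounded, analytic $C_0$-semigroups on $L^r_\sigma$ and $L^r$, respectively, and $e^{-tB}$ is contractive on $L^\infty$ \textup{\cite{Shen}, \cite[Thms.~1.3.3, 1.3.9, 1.4.2]{Davies}}.
\item[(c)] On these spaces, $\dom(A^{1/2})=W^{1,r}_{0,\sigma}$ and $\dom(B^{1/2})=W^{1,r}$, and $\norm{L^{1/2}f}_r$ is comparable to $\norm{\nabla f}_r$ for $L\in\{A,B\}$ \textup{\cite[Thm.~1.1]{Tolksdorf}, \cite{JK89,MM}}.
\end{itemize}
\end{proposition}

By (b) and (c), $e^{-tB}$ is also strongly continuous on $W^{1,r}$. The smoothing estimates follow in the usual way, compare~\cite{Tolksdorf,CHT}. Put $\beta(r,\ell):=\frac32(\frac1r-\frac1\ell)$. Let $\Pi f$ be the mean value of $f$ if $L=B$, and let $\Pi=0$ if $L=A$.

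\begin{lemma}\label{lem:smoothing}
Let $L\in\{A,B\}$, let $r\le\ell$ belong to $I$, and let $\beta=\beta(r,\ell)$. For all $t>0$,
\begin{align}
\norm{(e^{-tL}-\Pi)f}_\ell&\le Ce^{-\omega t}t^{-\beta}\norm f_r,\label{eq:s1}\\
\norm{\nabla e^{-tL}f}_\ell&\le Ce^{-\omega t}t^{-\frac12-\beta}\norm f_r,\label{eq:s2}\\
\norm{\nabla e^{-tB}f}_\ell&\le Ce^{-\omega t}t^{-\beta}\norm{\nabla f}_r,\label{eq:s3}\\
\norm{e^{-tA}\PP\Div F}_\ell&\le Ce^{-\omega t}t^{-\frac12-\beta}\norm F_r.\label{eq:s4}
\end{align}
In \eqref{eq:s1} one may also take $\ell=\infty$. The operator in \eqref{eq:s4} is extended from $C_c^\infty(\Omega)$ to $L^r$ by continuity.
\end{lemma}

\begin{proof}
Let $t\le2$. Analyticity and Proposition~\ref{prop:linear}(c) give $\norm{e^{-tL}f}_{W^{1,r}}\le Ct^{-1/2}\norm f_r$. If $2\beta<1$, the Gagliardo--Nirenberg inequality $\norm v_\ell\le C\norm v_r^{1-2\beta}\norm v_{W^{1,r}}^{2\beta}$ yields $\norm{e^{-tL}f}_\ell\le Ct^{-\beta}\norm f_r$. As $I$ contains exponents larger than $3$, every admissible $\ell$, including $\infty$, is reached from $r$ in finitely many such steps. The semigroup law now gives \eqref{eq:s1} and \eqref{eq:s2} for $t\le2$. For $t>2$ they follow from
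\[
e^{-tL}-\Pi=e^{-L}(e^{-(t-2)L}-\Pi)e^{-L},
\]
since the middle factor has norm at most $e^{-\lambda_*(t-2)}$ in $L^2$.

For \eqref{eq:s3}, apply \eqref{eq:s1} to $B^{1/2}f$, which has mean zero, and use Proposition~\ref{prop:linear}(c). Finally, \eqref{eq:s4} is dual to \eqref{eq:s2} for the pair $(\ell',r')$, because $\int_\Omega (e^{-tA}\PP\Div F)\cdot h=-\int_\Omega F\cdot\nabla e^{-tA}\PP h$ for $F,h\in C_c^\infty(\Omega)$.
\end{proof}

\section{Main Result}\label{sec:main}

Fix $3\le p<q<3+\eps$ and put $X^r:=L^r_\sigma\times W^{1,r}$. For $z=(u,d)$ and $0<T\le\infty$ define
\begin{gather*}
Dz:=(u,\nabla d),\qquad \alpha:=\beta(p,q),\qquad w(t):=e^{\omega t/2}t^\alpha,\\
[z]_T:=\sup_{0<t<T}w(t)\norm{Dz(t)}_q .
\end{gather*}
The solution class $S_q(T)$ consists of all
\[
z\in BC([0,T);X^p)\cap C((0,T);X^q)\quad\text{with}\quad[z]_T+\sup_{0<t<T}\norm{d(t)}_\infty<\infty,
\]
where $BC$ stands for bounded and continuous. Set
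\begin{align*}
z_0(t)&:=(e^{-tA}a,\ e^{-tB}b),\\
N(z)&:=\big(-u\otimes u-[\nabla d]^\top\nabla d,\ \abs{\nabla d}^2d-(u\cdot\nabla)d\big),\\
K(t)(F,f)&:=(e^{-tA}\PP\Div F,\ e^{-tB}f).
\end{align*}
As in~\cite{CHT}, a \emph{mild solution} of \eqref{eq:LC} is a solution of
\begin{equation}\label{eq:mild}
z=z_0+K*N(z),\qquad\text{where}\quad(K*g)(t):=\int_0^tK(t-s)g(s)\dd s.
\end{equation}

\subsection{The Neumann condition for the director}

\begin{theorem}\label{thm:main}
Let $a\in L^p_\sigma$ and $b\in W^{1,p}\cap L^\infty$.
\begin{itemize}
\item[(a)] For some $T>0$ there is a mild solution $z=(u,d)\in S_q(T)$. As $t\to0$,
\[
\norm{u(t)-a}_p+\norm{d(t)-b}_{W^{1,p}}+\norm{d(t)-e^{-tB}b}_\infty\to0.
\]
Moreover, $\norm{d(t)-b}_\infty\to0$, or equivalently $d\in BC([0,T);L^\infty)$, if and only if $b\in C(\overline\Omega)$. This is always the case if $p>3$.
\item[(b)] This solution satisfies $t^\alpha(\norm{u(t)}_q+\norm{\nabla d(t)}_q)\to0$ as $t\to0$.
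\item[(c)] There is $c=c(\Omega,p,q,\omega)>0$ such that one can take $T=\infty$ whenever
\[
(\norm a_p+\norm{\nabla b}_p)(1+\norm b_\infty)\le c.
\]
\item[(d)] For each $0<T\le\infty$ there is at most one mild solution in $S_q(T)$.
\item[(e)] If $\abs b=1$, then every mild solution in $S_q(T)$ satisfies $\abs d=1$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Thm.~3.1]{CHT}, including the smallness condition of \cite[Rem.~3.2]{CHT}. There the properties of $d$ are listed separately for its mean and its mean free part, which is equivalent because $\Pi$ is bounded on all the spaces involved. The rate $\omega$ in~\cite{CHT} is one for which \eqref{eq:s1} holds. Inserting an eigenfunction, with $r<\ell$, shows that any such rate is less than $\lambda_*$, so it is covered here. For $p=3$, uniqueness is asserted in~\cite{CHT} only among solutions that satisfy~(b).
\end{remark}

\begin{remark}\label{rem:false}
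In \cite[Thm.~3.1(a)]{CHT}, continuity of $d$ in $L^\infty$ at $t=0$ is claimed for all $b$, also when $p=3$. This cannot hold. Indeed, $d(t)\in W^{1,q}\subset C(\overline\Omega)$ for $t>0$, so uniform convergence forces $b\in C(\overline\Omega)$. But let $x_0\in\Omega$, let $k$ be large, and put
\[
b=(\cos\theta,\sin\theta,0),\qquad\theta(x)=\log\log\frac1{\abs{x-x_0}}-k\quad\text{for }\abs{x-x_0}<\exp(-e^k),
\]
with $\theta=0$ elsewhere. Then $\abs b=1$, $b$ is constant near $\partial\Omega$, and $\norm{\nabla b}_3^3=2\pi e^{-2k}$, yet $b$ has no continuous representative. So the claim fails even for small data of unit length, and under either boundary condition. Part~(a) establishes it in every case in which it is true.
\end{remark}

\subsection{The Dirichlet condition for the director}

The following is \cite[Thm.~3.4]{CHT}, with the same correction. Here $\eps$ may have to be decreased.

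\begin{theorem}\label{thm:dirichlet}
Let $d_*\in\R^3$ be a unit vector, $a\in L^p_\sigma$, and $b-d_*\in W^{1,p}_0\cap L^\infty$. Let $B$ be the negative Dirichlet Laplacian, and replace $e^{-tB}b$ by $d_*+e^{-tB}(b-d_*)$ in the definition of $z_0$ and in \textup{(a)}. Then \textup{(a)--(e)} of Theorem~\ref{thm:main} hold, and $d(t)-d_*\in W^{1,q}_0$ for $t>0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Constants depend only on $\Omega,p,q,\omega$; in particular, they do not depend on $T$. Let $G_T$ be the Banach space of all $g\in C((0,T);L^{q/2})$ with
\[
\norm g_{G_T}:=\sup_{0<t<T}w(t)^2\norm{g(t)}_{q/2}<\infty .
\]
Note that $2\alpha<1$, $q/2\in I$, and $q/2\le p$.

\subsection{Existence and uniqueness}

\subsubsection{Estimates}
The whole proof rests on the following lemma.

\begin{lemma}\label{lem:key}
There is $C_0\ge1$ such that, for $g\in G_T$, the function $(v,\eta):=K*g$ belongs to $C((0,T);X^q)$ and satisfies, for $0<t<T$,
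\begin{equation}\label{eq:key}
w(t)\norm{D(K*g)(t)}_q+\norm{D(K*g)(t)}_p+\norm{\eta(t)}_\infty\le C_0\norm g_{G_t}.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma<1$, the substitution $s=t\theta$ gives
\begin{equation}\label{eq:beta}
\int_0^te^{-\omega(t-s)}(t-s)^{-\gamma}\norm{g(s)}_{q/2}\dd s\le C_\gamma e^{-\omega t}t^{1-\gamma-2\alpha}\norm g_{G_t}.
\end{equation}
Let $r\in\{p,q\}$. We use \eqref{eq:s2}, \eqref{eq:s4}, and \eqref{eq:beta} with $\gamma=\frac12+\beta(\frac q2,r)\le\frac12+\frac3{2q}<1$ to get
\begin{equation}\label{eq:Lr}
e^{\omega t/2}t^{\beta(p,r)}\norm{D(K*g)(t)}_r\le Ce^{-\omega t/2}t^{\frac12-\frac3{2p}}\norm g_{G_t}.
\end{equation}
Next, \eqref{eq:s1} gives $\norm{e^{-tB}f}_\infty\le C(1+e^{-\omega t}t^{-3/q})\norm f_{q/2}$. By \eqref{eq:beta} with $\gamma=3/q$,
\[
\norm{\eta(t)}_\infty\le C\Big(\int_0^\infty e^{-\omega s}s^{-2\alpha}\dd s+e^{-\omega t}t^{1-\frac3p}\Big)\norm g_{G_t}.
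\]
Since $p\ge3$, the coefficients of $\norm g_{G_t}$ in the last two estimates are bounded on $(0,\infty)$. This proves \eqref{eq:key}.

By the semigroup law, $K(t)\colon L^{q/2}\to X^q$ is strongly continuous for $t>0$. In
\[
(K*g)(t)=t\int_0^1K(t-t\theta)g(t\theta)\dd\theta
\]
the integrand is therefore continuous in $t$ with values in $X^q$. Locally uniformly in $t\in(0,T)$, its norm is at most a multiple of $(1-\theta)^{-\frac12-\frac3{2q}}\theta^{-2\alpha}$. Continuity follows by dominated convergence.
\end{proof}

The free solution $z_0$ lies in $S_q(\infty)$ by Proposition~\ref{prop:linear}, \eqref{eq:s1}, and \eqref{eq:s3}, and
\begin{equation}\label{eq:free}
[z_0]_\infty\le C(\norm a_p+\norm{\nabla b}_p),\qquad\lim_{T\to0}[z_0]_T=0.
\end{equation}
For the limit, note that data in $X^q$ give $[z_0]_T=O(T^\alpha)$. These data are dense in $X^p$, so the first inequality extends the limit to all data.

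We turn to the nonlinearity. If $\abs d,\abs{\tilde d}\le R$ with $R\ge1$, then pointwise
\begin{align*}
\abs{N(z)}&\le CR\abs{Dz}^2,\\
\abs{N(z)-N(\tilde z)}&\le CR(\abs{Dz}+\abs{D\tilde z})\abs{Dz-D\tilde z}+\abs{D\tilde z}^2\abs{d-\tilde d}.
\end{align*}
In particular, $N\colon X^q\to L^{q/2}$ is continuous. Let $z,\tilde z\in C((0,T);X^q)$ satisfy $\abs d,\abs{\tilde d}\le R$. H\"older's inequality and \eqref{eq:key} give a constant $C_1\ge1$ such that
\begin{equation}\label{eq:N1}
\norm{N(z)}_{G_T}\le C_1R\,[z]_T^2
\end{equation}
and, if $[z]_T,[\tilde z]_T\le\rho\le1$ and $z-\tilde z=K*h$ with $h\in G_T$,
\begin{equation}\label{eq:N2}
\norm{N(z)-N(\tilde z)}_{G_T}\le C_1R\rho\,\norm h_{G_T}.
\end{equation}

\subsubsection{Local and global existence}
Put $R:=1+\norm b_\infty$ and $\rho:=2[z_0]_T$, and suppose that
\begin{equation}\label{eq:small}
2C_0C_1R\rho\le1.
\end{equation}
By \eqref{eq:free} this holds for small $T$, and it holds for $T=\infty$ under the hypothesis of~(c). Consider the map
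\[
g\mapsto N(z_0+K*g)\qquad\text{on the ball}\quad\norm g_{G_T}\le\frac\rho{2C_0}.
\]
For $g$ in this ball, \eqref{eq:key} shows that $z=z_0+K*g$ satisfies $[z]_T\le\rho$ and $\abs d\le\norm b_\infty+\rho/2\le R$. By \eqref{eq:N1} and \eqref{eq:small} the ball is mapped into itself, and by \eqref{eq:N2} the Lipschitz constant is at most $\frac12$. Let $g$ be the fixed point. Then $z:=z_0+K*g$ solves \eqref{eq:mild}.

\subsubsection{Behaviour at the initial time}
For $0<\tau<T$, estimates \eqref{eq:key}, \eqref{eq:N1}, and \eqref{eq:small} give
\[
[z]_\tau\le[z_0]_\tau+C_0C_1R\,[z]_\tau^2\le[z_0]_\tau+\tfrac12[z]_\tau .
\]
Hence $[z]_\tau\le2[z_0]_\tau\to0$ as $\tau\to0$, which is~(b). By \eqref{eq:N1}, also $\norm g_{G_\tau}\to0$. Now \eqref{eq:key} shows that $z(t)-z_0(t)$ is bounded in $L^p_\sigma\times(W^{1,p}\cap L^\infty)$ and tends to zero there as $t\to0$. Thus $z\in S_q(T)$, and the displayed limit in~(a) holds.

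If $b\in W^{1,q}$, then $e^{-tB}b\to b$ in $W^{1,q}$ and hence uniformly. By density and $L^\infty$-contractivity, uniform convergence extends to all $b\in C(\overline\Omega)$, and for these $\norm{d(t)-b}_\infty\to0$. The converse was shown in Remark~\ref{rem:false}. This proves (a)--(c).

\subsubsection{Uniqueness}
We make two reductions, which serve for both (d) and~(e). Let $z\in S_q(T)$ be any mild solution.

First, it suffices to prove each assertion on some interval $[0,\tau)$ with $\tau>0$. Indeed, the conditions $z(t)=\tilde z(t)$ and $\abs{d(t)}=1$ are closed in $t$. By the semigroup law, $z(t_0+\cdot)$ is a mild solution in $S_q(T-t_0)$ with initial value $z(t_0)$. So the largest initial interval on which the assertion holds cannot end at a time $t_0<T$.

Second, we may assume that
\begin{equation}\label{eq:vanish}
[z]_\tau\to0\quad\text{as }\tau\to0.
\end{equation}
To see this, define $\tilde q\in(p,q)$ by $\frac2{\tilde q}=\frac1p+\frac1q$, so that $\beta(p,\tilde q)=\alpha/2$. By H\"older's inequality,
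\[
t^{\alpha/2}\norm{D(z-z_0)(t)}_{\tilde q}\le\norm{D(z-z_0)(t)}_p^{1/2}\,[z-z_0]_T^{1/2}\to0\quad\text{as }t\to0.
\]
In view of \eqref{eq:free}, every solution satisfies \eqref{eq:vanish} once $q$ is replaced by $\tilde q$.

Now let $z,\tilde z$ be two solutions with the same data, and put $h:=N(z)-N(\tilde z)$. Then $z-\tilde z=K*h$, and $h\in G_\tau$ by \eqref{eq:N1}. For small $\tau$, \eqref{eq:N2} and \eqref{eq:vanish} give $\norm h_{G_\tau}\le\frac12\norm h_{G_\tau}$. Hence $z=\tilde z$ on $[0,\tau)$, which proves~(d).

\subsection{The constraint $\abs d=1$}

\begin{lemma}\label{lem:weak}
Let $f\in G_T$ and $v\in C([0,T);L^2)\cap C((0,T);W^{1,2})$. Then
\begin{equation}\label{eq:vmild}
v(t)=e^{-tB}v(0)+\int_0^te^{-(t-s)B}f(s)\dd s\qquad(0<t<T)
\end{equation}
if and only if, for all $\psi\in W^{1,q}$,
\begin{equation}\label{eq:vweak}
\frac{\mathrm d}{\mathrm dt}\int_\Omega v\cdot\psi=\int_\Omega(f\cdot\psi-\nabla v\cdot\nabla\psi)\qquad(0<t<T).
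\end{equation}
In this case $v\in C^1((0,T);(W^{1,2})^*)$.
\end{lemma}

\begin{proof}
Let $(\psi_k)$ be an orthonormal basis of $L^2$ with $B\psi_k=\lambda_k\psi_k$. By Lemma~\ref{lem:smoothing}, $\psi_k=e^{\lambda_k}e^{-B}\psi_k\in W^{1,q}$. For $\psi=\psi_k$, identity \eqref{eq:vweak} is the equation $v_k'=f_k-\lambda_kv_k$ for the $k$-th coefficients, and the $k$-th coefficient of \eqref{eq:vmild} is its variation of constants formula. So \eqref{eq:vmild} holds if and only if \eqref{eq:vweak} holds for all $\psi_k$.

The span of the $\psi_k$ is dense in the form domain $W^{1,2}$. Since $W^{1,2}\subset L^3$ and $q/2>3/2$, the right-hand side of \eqref{eq:vweak} defines a continuous function of $t$ with values in $(W^{1,2})^*$. After integration over a compact subinterval of $(0,T)$, the identity therefore extends from the $\psi_k$ to all $\psi\in W^{1,2}$. This also gives the last assertion.
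\end{proof}

Let $\abs b=1$, and let $z$ be a mild solution satisfying \eqref{eq:vanish}. Put
\[
f:=\abs{\nabla d}^2d-(u\cdot\nabla)d,\qquad\varphi:=\abs d^2-1.
\]
Since $d$ is bounded and $W^{1,q}$ is an algebra, $\varphi\in C([0,T);L^2)\cap C((0,T);W^{1,q})$, and $\varphi(0)=0$. For scalar $\psi\in W^{1,q}$ and distinct $s,t\in(0,T)$,
\[
\int_\Omega\frac{\varphi(s)-\varphi(t)}{s-t}\,\psi=\int_\Omega\frac{d(s)-d(t)}{s-t}\cdot(d(s)+d(t))\psi .
\]
Let $s\to t$. The difference quotient of $d$ converges in $(W^{1,2})^*$ by Lemma~\ref{lem:weak}, and $(d(s)+d(t))\psi\to2d(t)\psi$ in $W^{1,q}$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\varphi\psi=2\int_\Omega\big(f\cdot d\,\psi-\nabla d\cdot\nabla(d\psi)\big)=\int_\Omega(h\psi-\nabla\varphi\cdot\nabla\psi),
\]
where
\[
h:=2f\cdot d-2\abs{\nabla d}^2=2\abs{\nabla d}^2\varphi-u\cdot\nabla\varphi .
\]
The first expression shows that $h\in G_\tau$ for $\tau<T$. By Lemma~\ref{lem:weak} again, $\varphi(t)=\int_0^te^{-(t-s)B}h(s)\dd s$. So \eqref{eq:key} bounds both $\norm{\varphi(t)}_\infty$ and $w(t)\norm{\nabla\varphi(t)}_q$ by $C_0\norm h_{G_\tau}$ for $t<\tau$. The second expression for $h$ and H\"older's inequality then give
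\[
\norm h_{G_\tau}\le C_0\big(2[z]_\tau^2+[z]_\tau\big)\norm h_{G_\tau}.
\]
By \eqref{eq:vanish}, $h$ vanishes on $(0,\tau)$ for small $\tau$, and so does $\varphi$. This proves~(e). \qed

\section{Proof of Theorem~\ref{thm:dirichlet}}\label{sec:dirichlet}

Proposition~\ref{prop:linear} holds for the Dirichlet Laplacian with $\dom(B^{1/2})=W^{1,r}_0$, see \cite[Ch.~1]{Davies} and \cite[Thm.~7.5]{JK95}. The proofs of Lemmas~\ref{lem:smoothing} and~\ref{lem:key} apply with $\Pi=0$, and they give $\eta(t)\in W^{1,q}_0$. Hence every mild solution satisfies $d(t)-d_*\in W^{1,q}_0$ for $t>0$. Section~\ref{sec:proof} needs three adjustments.
\begin{enumerate}
\item In \eqref{eq:free}, approximate $b-d_*$ by elements of $W^{1,q}_0$. The director of $z_0$ is bounded by $2+\norm b_\infty$, so take $R:=3+\norm b_\infty$ in \eqref{eq:small}.
\item If $b\in C(\overline\Omega)$, then $b-d_*$ vanishes on $\partial\Omega$. It is thus a uniform limit of elements of $W^{1,q}_0$, which gives the uniform convergence in~(a).
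\item Lemma~\ref{lem:weak} holds, with the same proof, for $W^{1,2}_0$ and $W^{1,q}_0$ in place of $W^{1,2}$ and $W^{1,q}$. Apply it to $d-d_*$ and to $\varphi$. This is allowed because $W^{1,q}_0$ is an ideal in $W^{1,q}$: it contains $\varphi=(d-d_*)\cdot(d+d_*)$, and it contains $d\psi$ whenever it contains $\psi$.
\end{enumerate}
Everything else is unchanged. \qed

\section{Concluding remarks}\label{sec:remarks}

The normalisation $\eps\le3$ served only to ensure $q\le2p$, and it does not restrict the range of exponents. Suppose that Proposition~\ref{prop:linear} holds with a larger $\eps$, as it does on smooth domains, and that $2p<q<3+\eps$. Construct the solution with $2p$ in place of $q$. Then $\gamma=\frac12+\beta(p,r)<1$ for every $r\in I$ with $r\ge p$, so \eqref{eq:Lr} and the continuity argument apply with $r=q$. This gives (a)--(c) for $q$. The proofs of (d) and (e) use only the exponent $\tilde q$, which is always less than $2p$.

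The additional regularity of the solutions stated in \cite[Thms.~3.3 and~3.5]{CHT} is a separate result, which we have not reproved. It is obtained there from maximal regularity once a mild solution is known. The argument above shows that the well-posedness theorem, including the constraint, does not depend on it.

\end{document}
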